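# The majorization gap of minimum-entropy coupling: the golden ratio for two marginals, and sharp asymptotics for many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that any $m$ discrete distributions have a coupling whose entropy exceeds that of their majorization meet by at most $2-2^{2-m}$ bits. The best known bounds on this gap are $1$ bit for $m=2$ and $\log_2 e$ bits for $m\ge3$. We improve them for every finite $m\ge2$. For two marginals the optimal constant is exactly $\log_2\frac{1+\sqrt5}{2}=0.6942\ldots$ bits. For $m$ marginals it is at most $(1-1/m)\log_2e$ bits, and it equals $(1-2/m+O(m^{-4/3}))\log_2e$ bits. We also find the best possible replacement for the capped geometric factor in Li's theorem. The greedy coupling satisfies all the upper bounds.

## 1. Introduction

Entropies are in nats unless bits are specified. Write
$$\eta(x)=-x\ln x,\qquad x_+=\max(x,0),\qquad \varphi=\tfrac{1+\sqrt5}{2}.$$

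Let $S=(p_1,\dots,p_m)$, with $m\ge2$, be finitely supported probability distributions. Countable supports are treated in Section 7. Let $H^*(S)$ be the least entropy of a coupling of $S$.

Let $\operatorname{tail}_k(p)$ be the mass of $p$ outside its $k$ largest entries. We write $q\preceq p$ ($p$ majorizes $q$) if $\operatorname{tail}_k(q)\ge\operatorname{tail}_k(p)$ for all $k$. The *meet* $\bigwedge S$ is defined by $\operatorname{tail}_k(\bigwedge S)=\max_i\operatorname{tail}_k(p_i)$. It satisfies $H^*(S)\ge H(\bigwedge S)$ [1]. We study the best constant in the reverse inequality,
$$\Delta_m=\sup_S\Big(H^*(S)-H\big(\textstyle\bigwedge S\big)\Big).$$

The *greedy coupling* $G$ of Kocaoglu, Dimakis, Vishwanath and Hassibi [2] repeats the following step. Choose a largest remaining entry in each marginal, create an atom whose mass is the least of these $m$ entries, and subtract that mass from each of them. Ties are broken arbitrarily. On supports of size $n$ this takes $O(m^2n\log n)$ time.

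### Previous results

- Cicalese, Gargano and Vaccaro [1] proved $\Delta_m\le\lceil\log_2m\rceil$ bits. Rossi [3] proved the one-bit bound for $G$ when $m=2$.
- Li [4] constructed a coupling $C$ with $(\bigwedge S)\times\mathrm{CGeom}_{1/2,m}\preceq C$. Here $\mathrm{CGeom}_{1/2,m}$ has $m$ atoms and tails $2^{-k}$ for $k<m$. This gives $\Delta_m\le2-2^{2-m}$ bits, with analogous bounds for Rényi entropy.
- Compton [5] proved $H(G)\le H(\bigwedge S)+1$, so $\Delta_m\le\log_2e$ bits. He also showed that no smaller constant works for arbitrarily many marginals.
- Compton, Katz, Qi, Greenewald and Kocaoglu [6] gave two-marginal examples with a gap of about $0.66$ bits.

To my knowledge, the best previous upper bounds are therefore $1$ bit for $m=2$ and $\log_2e$ bits for each $m\ge3$.

A separate line of work compares algorithms with $H^*(S)$, or with the *profile* (information spectrum) lower bound of [6, 7]. The greedy coupling is within about $0.53$ bits of the profile bound for $m=2$, and about $1.22$ bits in general [6]. Rényi versions appear in [8]. Compton [9] gave an additive approximation scheme for fixed $m$. The preprint [10], of which I have seen only excerpts, takes up that question for unbounded $m$.

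Those guarantees are measured from larger benchmarks than $H(\bigwedge S)$, so their constants do not bound $\Delta_m$. Indeed, $\Delta_2$ exceeds $0.53$ bits. This paper concerns the inequality in Li's theorem, that is, how large the optimum itself can be.

### New results

**Theorem 1.** For $m=2$ we have $H(G)\le H(\bigwedge S)+\ln\varphi$. The constant is best possible even for optimal couplings:
$$\Delta_2=\ln\varphi .$$

**Theorem 2.** Let $q=\bigwedge S$. For every continuous concave $f:[0,1]\to\mathbb R$ with $f(0)=0$,
$$\sum_z f(G(z))\le\sum_j\int_0^m f\big(q_j(1-\xi/m)^{m-1}\big)\,d\xi. \tag{1}$$
Moreover, the following hold.

(a) $H(G)\le H(q)+1-1/m$.

(b) For every Rényi order $\alpha\in(0,\infty)\setminus\{1\}$,
$$H_\alpha(G)\le H_\alpha(q)+\frac{\ln\big(1+(1-1/m)(\alpha-1)\big)}{\alpha-1}.$$

(c) $q\times w_m\preceq G$, where $w_m(k)=(1-\frac{k-1}m)^m-(1-\frac km)^m$ for $1\le k\le m$.

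(d) The factor $w_m$ is optimal for every $m$. If $w$ is a distribution such that every $m$-tuple $S$ has a coupling $C$ with $(\bigwedge S)\times w\preceq C$, then $w\preceq w_m$.

Parts (c) and (d) replace the tails $2^{-k}$ in Li's theorem by their optimal values $(1-k/m)^m$.

**Theorem 3.** Uniformly in $S$,
$$H(G)\le H\big(\textstyle\bigwedge S\big)+1-\dfrac2m+O(m^{-4/3}).$$
Also $\Delta_m\ge1-\frac2{m+1}$ for every $m$. Hence $\Delta_m=1-\frac2m+O(m^{-4/3})$.

For small $m$ the bounds on $\Delta_m$, in bits, are as follows.

| $m$ | Li [4] | best previous upper bound | new upper bound | lower bound proved here |
|---|---|---|---|---|
| 2 | 1 | 1 | **0.6942…** | **0.6942…** |
| 3 | 1.5 | 1.443 | **0.962** | 0.766 |
| 4 | 1.75 | 1.443 | **1.083** | 0.903 |
| 5 | 1.875 | 1.443 | **1.155** | 0.992 |

All the upper bounds come from one reduction. We describe a greedy run by linear inequalities, exactly one for each distinct atom size. Counting the nonzero coordinates of a vertex then shows that a shortest counterexample has a uniform meet and makes every inequality tight.

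## 2. Reduction to tight schedules

For a nonnegative vector $p$, put $M_p(y)=\sum_j\min(p_j,y)$. Then
$$M_p(y)=\min_{k\ge0}\big(ky+\operatorname{tail}_k(p)\big),\qquad \operatorname{tail}_k(p)=\sup_{y>0}\big(M_p(y)-ky\big). \tag{2}$$
So for probability distributions, $q\preceq p$ if and only if $M_p\le M_q$.

A *schedule* of length $T\ge1$ is a sequence of *blocks* $t=1,\dots,T$. The blocks have sizes $1\ge g_1>\dots>g_T>0$, colours $c_t\in\{1,\dots,m\}$, and real weights $\nu_t>0$.

Let $u_i(s)$ be the size of the last block of colour $i$ among blocks $1,\dots,s$, with $u_i(s)=\infty$ if there is none. Define the *remaining mass* $R_t$ and the *load* $L_t$ by
$$R_t=\sum_{s\ge t}\nu_sg_s,\qquad L_t=R_t+\sum_{s<t}\nu_s\big(g_t+g_s-u_{c_t}(s)\big)_+ .$$

We will use three immediate facts.

- **(F1)** $L_1=R_1$, and $L_t<R_1$ for $t\ge2$. This holds because $u_{c_t}(s)\ge g_s>g_t$ for $s<t$.
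- **(F2)** An earlier block $s$ of colour $c_t$ contributes exactly $\nu_sg_t$ to $L_t$.
- **(F3)** Deleting blocks can only increase $u_i(s)$ for the surviving blocks $s$.

The greedy atoms are produced in nonincreasing order of mass, and they define a schedule. The $g_t$ are the distinct masses and the $\nu_t$ are their multiplicities. The colour $c_t$ is a marginal whose largest remaining entry equals $g_t$ when block $t$ begins.

The next lemma refines the remaining-mass bound $R_t\le M_q(g_t)$ that underlies [5, 6].

**Lemma 4.** The greedy schedule satisfies $L_t\le M_q(g_t)$ for all $t$, where $q=\bigwedge S$.

*Proof.* Put $i=c_t$ and $y=g_t$. We follow the value of $M(y)$ for the remaining part of $p_i$. When block $t$ begins, all remaining entries are at most $y$, so this value is $R_t$.

A step in an earlier block $s$ replaced an entry $a$ by $a-g_s$, where $y<g_s\le a\le u_i(s)$. That step decreased the value by
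$$y-\min(a-g_s,y)=(y+g_s-a)_+\ge(y+g_s-u_i(s))_+ .$$
Summing over the earlier steps gives $L_t\le M_{p_i}(y)\le M_q(y)$. ∎

A schedule and a finitely supported nonnegative measure $\mu$ on $(0,1]$ form a *feasible pair* if
$$\int x\,d\mu=R_1\qquad\text{and}\qquad L_t\le M_\mu(g_t):=\int\min(x,g_t)\,d\mu\quad\text{for all }t.$$
By Lemma 4, the greedy schedule and $\mu=\sum_{q_j>0}\delta_{q_j}$ form a feasible pair.

Call a schedule *tight* if $g_1=1$ and $L_t=g_t$ for every $t$. A tight schedule has $R_1=1$.

**Lemma 5 (reduction).** Let $f:(0,1]\to\mathbb R$, and let $\hat f:[0,1]\to\mathbb R$ be concave with $\hat f(0)=0$. Suppose that
$$\sum_t\nu_tf(g_t)\le\int\hat f\,d\mu \tag{3}$$
fails for some feasible pair, and let $T$ be the least length for which it fails. Then there are $a\in(0,1]$ and a tight schedule of length $T$ with
$$\sum_t\nu_tf(ag_t)>\hat f(a).$$

*Proof.* Take a counterexample of length $T$. Scale $\nu$ and $\mu$ so that $R_1=1$. The constraint for $t=1$ says exactly that $\mu$ is supported in $(0,g_1]$.

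Consider a point mass of $\mu$ lying between two consecutive points of $0<g_T<\dots<g_1$. Split it between those two points, preserving its weight and mean, and discard any weight at $0$. This preserves $\int x\,d\mu$ and every $M_\mu(g_t)$. By concavity it does not increase $\int\hat f\,d\mu$. So we may assume $\mu=\sum_t\mu_t\delta_{g_t}$.

Now fix the sizes and colours, so that each $L_t$ is a linear function of $\nu$. Consider the nonnegative solutions $(\nu,\mu,\sigma)$ of the $T+1$ equations
$$\sum_t\nu_tg_t=1,\qquad\sum_t\mu_tg_t=1,\qquad L_t+\sigma_t=M_\mu(g_t)\quad(2\le t\le T).$$
They form a nonempty bounded polytope. The left side of (3) minus the right side is linear, so it is positive at some vertex. A vertex has at most $T+1$ nonzero coordinates.

If some $\nu_t$ vanished at this vertex, we could delete all blocks of weight zero. By (F3) this would give a shorter feasible counterexample. Hence all $T$ weights $\nu_t$ are positive. It follows that exactly one $\mu_j$ is positive and that every $\sigma_t$ is zero.

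Put $a=g_j$. Then $\mu=a^{-1}\delta_a$, and $L_t=\min(1,g_t/a)$ for all $t$. In particular $L_j=1$, so $j=1$ by (F1). The schedule with sizes $g_t/a$ and weights $a\nu_t$ has the same loads, so it is tight. Multiplying the violated inequality by $a$ finishes the proof. ∎

Define the *cost* of a schedule to be $\sum_t\nu_t\eta(g_t)$. Take $f=\eta$ and $\hat f(x)=\eta(x)+\gamma x$. Since $\eta(ag)=a\eta(g)+g\eta(a)$, the conclusion of Lemma 5 says that the tight schedule has cost greater than $\gamma$. In particular:
$$\text{if every tight schedule has cost at most }\gamma,\text{ then }H(G)\le H(\textstyle\bigwedge S)+\gamma. \tag{4}$$

We will *run* a tight schedule by removing weight at unit speed, one block after another. At any moment, let $R$ be the remaining mass, and let $N_i$ be $1$ minus the weight of colour $i$ removed so far.

**Lemma 6.** While block $t$ of a tight schedule is being removed, $R\le g_tN_{c_t}$. As long as $R>0$, all $N_i$ are positive, and $R/N_{c_t}$ is nonincreasing during block $t$.

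*Proof.* At the start of the block, the inequality follows from $L_t=g_t$ and (F2). During the block, both sides decrease at rate $g_t$. Positivity follows because $N_i$ changes only during blocks of colour $i$. Finally, the derivative of $R/N_{c_t}$ is $(R-g_tN_{c_t})/N_{c_t}^2\le0$. ∎

## 3. Proof of (1) and Theorem 2(a)–(c)

Put $\omega(\xi)=(1-\xi/m)^{m-1}$ and $\hat f(a)=\int_0^mf(a\omega(\xi))\,d\xi$. The function $\hat f$ is concave and vanishes at $0$.

Run any tight schedule. By Lemma 6, the ratio $R/\prod_iN_i$ is nonincreasing, and it starts at $1$. At time $\xi$ we have $\sum_iN_i=m-\xi$. So the run ends by time $m$, and the AM–GM inequality gives
$$R(\xi)\le\prod_iN_i\le(1-\xi/m)^m=\int_\xi^m\omega .$$

Let $\tilde g(\xi)$ be the size being removed at time $\xi$, with $\tilde g=0$ after the run ends. Then $\int_\xi^m\tilde g=R(\xi)$. Both $\tilde g$ and $\omega$ are nonincreasing on $[0,m]$ with integral $1$, so $\tilde g$ majorizes $\omega$. The Hardy–Littlewood–Pólya inequality [11] says that the integral of a continuous concave function is no larger on the majorizing function. Hence, for every $a\in(0,1]$,
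$$\sum_t\nu_tf(ag_t)=\int_0^mf(a\tilde g)\le\int_0^mf(a\omega)=\hat f(a).$$
Lemmas 4 and 5 now give (1).

For (a), take $f=\eta$ and use $\int_0^m\eta(\omega)=1-1/m$.

For (b), take $f(x)=x^\alpha$ if $\alpha<1$ and $f(x)=-x^\alpha$ if $\alpha>1$. Then use $\int_0^m\omega^\alpha=m/((m-1)\alpha+1)$.

For (c), note that $w_m(k)=\int_{k-1}^k\omega$. By Jensen's inequality, the right side of (1) is at most $\sum_{j,k}f(q_jw_m(k))$. Taking $f(x)=\min(x,y)$ gives $M_G\le M_{q\times w_m}$, which is (c). ∎

## 4. Two marginals: the upper bound

Put $\kappa=\ln\varphi=0.48121\ldots$ and $\tau=1/\varphi$, so that $\tau+\tau^2=1$. Define
$$E(x)=\eta(x)+\kappa x^2 .$$
This function is concave on $[0,1]$, and $E'(\tau)=\sqrt5\,\kappa-1>0$. So $E$ is increasing on $[0,\tau]$. Also $E(\tau)=\kappa$.

We prove (3) for two colours, with $f=\eta$ and $\hat f(x)=\eta(x)+\kappa x$. By Lemma 4 this gives the upper bound in Theorem 1.

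Suppose (3) fails. Lemma 5 gives a tight schedule of length $T$ and cost $\Gamma>\kappa$, while (3) holds for all shorter feasible pairs. Call the colours $A=c_1$ and $B$.

### Two observations

**Cutting.** Stop the run at any moment after block 1 has been removed, possibly inside a block. Put $N=\max(N_A,N_B)$. If $R>0$, then
$$\text{cost of the remaining schedule}\le N\eta(R/N)+\kappa R. \tag{5}$$
Indeed, (F2) and (F3) show that the loads of the remaining schedule satisfy
$$L'_t\le L_t-(1-N_{c_t})g_t\le Ng_t .$$
They are also at most $R$, by (F1). So the remaining schedule is feasible with $\mu=N\delta_{R/N}$. It has fewer than $T$ blocks, so (3) applies and gives (5). If $R=0$ and $N>0$, then (5) is trivial.

**Returning to a colour.** Suppose block $t$ has colour $i$, and at its end $N_i=N$ and $R=Ng_t$. If $t'$ is the next block of colour $i$, then
$$W:=\sum_{t<s<t'}\nu_s\ge N. \tag{6}$$
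Indeed, $u_i(s)=g_t$ for $t<s<t'$, so
$$g_{t'}=L_{t'}\ge R_{t'}+(1-N)g_{t'}+\sum_{t<s<t'}\nu_s(g_{t'}+g_s-g_t)=g_{t'}+(N-W)(g_t-g_{t'}).$$
Since $g_t>g_{t'}$, this proves (6).

### The first two blocks

Block 1 costs nothing, so $T\ge2$. Put $x=1-\nu_1\in(0,1)$. At the end of block 1 we have $R=N_A=x$, so (6) applies with $t=1$. It shows that $c_2=B$. Therefore $g_2=L_2=R_2=x$.

If $T=2$, then $\Gamma=\eta(x)\le1/e<\kappa$. So $T\ge3$. Define $z>0$ by $1-\nu_2=zx$. At the end of block 2,
$$N_A=x,\qquad N_B=zx,\qquad R=R_3=zx^2=N_Bg_2 .$$
Thus (6) also applies with $t=2$, and it shows that $c_3=A$.

Now (6) with $t=1$ gives $\nu_2\ge x$, and Lemma 6 gives $R_3\le xg_3<x^2$. Hence
$$z\le\frac{1-x}x,\qquad z<1. \tag{7}$$

Since $z<1$, there is a moment in block 2 when $N_B=N_A=x$. At that moment $R=x^2$. Cutting there gives
$$\Gamma\le(1-x)\eta(x)+x\eta(x)+\kappa x^2=E(x).$$
Since $\Gamma>\kappa$, we must have $x>\tau$. Consequently $(1-x)/x<\tau$.

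### A second cut

Consider the maximal sequence of consecutive $A$-blocks starting at block 3. Let $W$ be its total weight. We choose a cut as follows.

- If $W\ge x-zx$, cut when $N_A$ reaches $zx$. By Lemma 6, $R/N_A\le R_3/x=zx$. So $R\le z^2x^2$.
- If $W<x-zx$, cut at the end of the sequence. If the schedule ends there, then $R=0$. Otherwise the next block $t'$ has colour $B$, and (6) gives $W\ge zx$. By Lemma 6,
$$R\le zx\,g_{t'}\le Wg_{t'}\le R_3-R,$$
so $R\le zx^2/2$.

In either case, at the cut we have $N_A\ge N_B>0$ and $R\le x^2z\max(z,\frac12)$.

Consider the weight removed between the start of block 3 and the cut, together with weight $N_A$ at size $R/N_A$. Their total weight is $x$ and their total mass is $zx^2$. By Jensen's inequality, their total cost is at most $x\eta(zx)$. So (5) gives
$$\Gamma\le(1-zx)\eta(x)+x\eta(zx)+\kappa R\le\eta(x)+x^2\Big(\eta(z)+\kappa z\max(z,\tfrac12)\Big). \tag{8}$$

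**Case $z\ge\frac12$.** By (7), (8) and the monotonicity of $E$ on $[0,\tau]$,
$$\Gamma\le\eta(x)+x^2E\Big(\frac{1-x}x\Big)=x\big(\eta(x)+\eta(1-x)\big)+\kappa(1-x)^2 .$$
Gibbs' inequality against the distribution $(\tau,\tau^2)$ gives $\eta(x)+\eta(1-x)\le\kappa(2-x)$. Hence
$$\Gamma\le\kappa\big(x(2-x)+(1-x)^2\big)=\kappa,$$
a contradiction.

**Case $z<\frac12$.** The maximum of $\eta(z)+\kappa z/2$ over $z>0$ is $\sqrt\varphi/e<0.468$. So (8) gives
$$\Gamma\le P(x):=\eta(x)+0.468x^2 .$$
The function $P$ is concave on $[0,1]$, with $P(\frac34)<0.4791$ and $-0.0104<P'(\frac34)<0$. Since $x>\tau>0.61$, the tangent line at $\frac34$ gives
$$\Gamma<0.4791+0.0104\cdot0.14<0.481<\kappa,$$
again a contradiction. This proves the upper bound in Theorem 1. ∎

## 5. Two marginals: the lower bound

Let $F_{-1}=1$, $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. (Fibonacci-sized uniform marginals also appear in [6], as examples for a different gap.)

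Fix $k\ge3$ and put $n=F_{k+1}$. Consider nonnegative real $n\times n$ matrices $Z$ in which:

- every row sums to $n$;
- $n-1$ columns sum to $F_k$;
- one *special* column sums to $F_k+nF_{k-1}$.

The total is $n^2$. So the matrices $C=Z/n^2$ are exactly the couplings of a certain pair $S$ of distributions on $n$ points. The first marginal is uniform, so $H(\bigwedge S)=\ln n$.

**Lemma 7.** Every such $Z$ satisfies $M_Z(y)\ge y(2n-y)$ for $y\in\{F_1,\dots,F_{k+1}\}$.

*Proof.* For $y=n$, both sides equal $n^2$. So let $y=F_{k-l}$ with $0\le l\le k-1$.

Form the bipartite graph on the rows and columns whose edges are the entries greater than $y$. Suppose it has $K$ components, counting isolated vertices. Then it has at least $2n-K$ edges. Let $D$ be the sum of the entries that are at most $y$. Then
$$M_Z(y)\ge y(2n-K)+D. \tag{9}$$

Assign to each component a vector $v=(i,j)\in\mathbb Z^2$. Here $j$ is its number of columns, and $i$ is its number of rows, reduced by $F_{k-1}$ if it contains the special column. Each such vector has $j\ge1$ or equals $(1,0)$. The vectors sum to $(F_k,F_{k+1})$.

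The column mass of a component minus its row mass is $d(v)=jF_k-iF_{k+1}$. Any excess of column mass or of row mass must be carried by entries that are not edges. Hence, for either choice of sign,
$$D\ge\sum_v(\pm d(v))_+ . \tag{10}$$

Put $v_r=(F_r,F_{r+1})$ for $r\ge-1$. These vectors have nonnegative coordinates. Induction using the Fibonacci recurrence shows that $v_{l-1},v_l$ is a basis of $\mathbb Z^2$, and that
$$d(v_r)=(-1)^rF_{k-r}\quad(-1\le r\le k),\qquad v_k=F_{k-l}\,v_{l-1}+F_{k-l+1}\,v_l .$$
Write each component vector as $v=s\,v_{l-1}+t\,v_l$ with $s,t\in\mathbb Z$. The coefficients $s$ sum to $F_{k-l}=y$. We claim that
$$\big((-1)^ld(v)\big)_+=(tF_{k-l}-sF_{k-l+1})_+\ge y(1-s).$$
This is trivial if $s\ge1$. If $s\le0$, then $t\ge1$, because $v$ has a positive coordinate. The claim then follows from $F_{k-l+1}\ge y$.

Summing over the components and using (10) gives $D\ge y(K-y)$. Substituting this into (9) proves the lemma. ∎

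For $0<z\le n$ we have $\int_0^n\min(z,y)\,dy/y=z+z\ln(n/z)$. Therefore
$$n^2\big(H(C)-\ln n\big)=\int_0^nM_Z(y)\frac{dy}y-n^2 .$$

Let $b<a$ be consecutive points among $0,F_2,F_3,\dots,F_{k+1}$. Since $M_Z$ is concave and $M_Z(0)=0$, Lemma 7 gives $M_Z(y)\ge(2n-a-b)y+ab$ on $[b,a]$. This interval therefore contributes at least
$$2n(a-b)-(a^2-b^2)+ab\ln(a/b)$$
to the integral, where the last term is $0$ if $b=0$. The first two terms telescope to $n^2$. So every coupling satisfies
$$H(C)-H(\textstyle\bigwedge S)\ge\displaystyle\sum_{j=2}^k\frac{F_jF_{j+1}}{F_{k+1}^2}\,\ln\frac{F_{j+1}}{F_j}.$$

The sum $\sum_{j=1}^kF_jF_{j+1}$ equals $F_{k+1}^2$ for odd $k$ and $F_{k+1}^2-1$ for even $k$. So as $k\to\infty$, the weights on the right sum to $1-o(1)$, while the weight of each fixed $j$ tends to $0$. Since $F_{j+1}/F_j\to\varphi$, the right side tends to $\ln\varphi$. This completes the proof of Theorem 1. ∎

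## 6. Many marginals

### Lower bounds and Theorem 2(d)

We use marginals with one large entry and many equal entries, as in [5], together with the profile argument of [6, 7].

Fix $1=x_1>\dots>x_m>x_{m+1}=0$. Let $p_i$ have $n-1$ entries equal to $x_i/n$ and one entry carrying the remaining mass. The meet is uniform on $n$ points.

In any coupling $C$, all atoms are at most $1/n$. For each $i$, the atoms of size at most $x_i/n$ carry mass at least $(1-1/n)x_i$. By summation by parts, every nonincreasing $\chi:(0,1]\to[0,\infty)$ satisfies
$$\sum_zC(z)\,\chi(nC(z))\ge\Big(1-\frac1n\Big)\sum_{i=1}^m(x_i-x_{i+1})\chi(x_i). \tag{11}$$

*Proof of Theorem 2(d).* Fix $1\le k<m$. Put $\theta=1-k/m$, $x_i=\theta^{i-1}$ for $i\le m$, and $\chi(v)=\min(1,x_m/v)$. Then (11) reads
$$M_C(x_m/n)\ge(1-1/n)\big(k\theta^{m-1}+\theta^m\big).$$
By (2), $\operatorname{tail}_{kn}(C)\ge\theta^m-O(1/n)$. If $(\bigwedge S)\times w\preceq C$, then
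$$\operatorname{tail}_k(w)=\operatorname{tail}_{kn}\big((\textstyle\bigwedge S)\times w\big)\ge\operatorname{tail}_{kn}(C).$$
Letting $n\to\infty$ gives $\operatorname{tail}_k(w)\ge\theta^m=\operatorname{tail}_k(w_m)$. For $k\ge m$ we have $\operatorname{tail}_k(w_m)=0$. Hence $w\preceq w_m$. ∎

*Proof of the lower bound in Theorem 3.* Take $\chi(v)=-\ln v$ in (11) and let $n\to\infty$. This gives
$$\Delta_m\ge\sum_{i=2}^mx_i\ln(x_{i-1}/x_i).$$
If $(x_1,\dots,x_m)$ gives the value $\beta<1$, then $(1,\theta x_1,\dots,\theta x_m)$ gives $\eta(\theta)+\theta\beta$. For $\theta=e^{\beta-1}$ this equals $e^{\beta-1}$. Hence $\Delta_m\ge\beta_m$, where
$$\beta_1=0,\qquad\beta_{m+1}=e^{\beta_m-1}.$$
These are the lower bounds in the table for $m\ge3$.

Put $d_m=1-\beta_m$. Then $d_{m+1}=1-e^{-d_m}\le d_m/(1+d_m/2)$. So $1/d_{m+1}\ge1/d_m+1/2$, and therefore $d_m\le2/(m+1)$. ∎

### The upper bound in Theorem 3

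By (4), it suffices to bound the cost of a tight schedule. Define $g(r)=g_t$ for $r\in(R_{t+1},R_t]$, where $R_{T+1}=0$. Then $g(r)\ge r$, because $R_t\le L_t=g_t$. The cost equals
$$\int_0^1\ln\frac1{g(r)}\,dr=1-\delta,\qquad\text{where}\quad\delta=\int_0^1\ln\frac{g(r)}r\,dr .$$

**A pointwise bound.** For each colour $i$ that occurs, let $t_i$ be its first block, and put $x_i=g_{t_i}$. Tightness gives $R_{t_i}=x_i$.

Let $r\in(R_{t+1},R_t]$, and put $i=c_t$ and $x=x_i$. Then $r\le x$. Since $u_i(s)\le x$ for $s\ge t_i$, the equation $L_t=g_t$ gives
$$g_t-R_t\ge\int_{R_t}^x\frac{(g_t+g(r')-x)_+}{g(r')}\,dr' .$$
On $(r,R_t]$ the same integrand is at most $1$. So the inequality remains true with $r$ in place of $R_t$ on both sides. Using $r'\le g(r')\le x$, we obtain
$$g_t-r\ge\frac1x\int_0^{x-r}(g_t-v)_+\,dv .$$
Divide by $g_t$ and use $g_t\ge r$. This gives
$$\ln\frac{g(r)}r\ge1-\frac r{g_t}\ge\frac1x\int_0^{x-r}\Big(1-\frac vr\Big)_+dv=\psi(r/x), \tag{12}$$
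where
$$\psi(\rho)=\begin{cases}\rho/2,&0<\rho\le\frac12,\\[4pt]\dfrac{(1-\rho)(3\rho-1)}{2\rho},&\frac12\le\rho\le1.\end{cases}$$

**Summing over the colours.** Assume $m\ge12$. Put
$$\varepsilon=2/m,\qquad b=(2\varepsilon)^{2/3}<\tfrac12,\qquad\lambda(r)=\varepsilon/\sqrt r .$$
On $[b,1]$ we have $\lambda(r)\le b/2\le r/2$.

Suppose that $b\le r\le x\le1$, and that $\rho=r/x$ satisfies $\psi(\rho)<\lambda(r)$. Then $\rho>\frac12$, since otherwise $\psi(\rho)\ge r/2$. It follows that $(1-\rho)/2\le\psi(\rho)<b/2$, so $\rho>1-b$. Using $1-\rho\ge2\sqrt\rho\,(1-\sqrt\rho)$, we get
$$\sqrt r\,\psi(\rho)\ge(3\rho-1)(\sqrt x-\sqrt r)\ge(2-3b)(\sqrt x-\sqrt r).$$
The substitution $v=\sqrt x-\sqrt r$ now gives, for every $x\in[b,1]$,
$$\int_b^x\big(\lambda(r)-\psi(r/x)\big)_+dr\le2\int_0^\infty\big(\varepsilon-(2-3b)v\big)_+dv=\frac{\varepsilon^2}{2-3b}. \tag{13}$$

By (12), every $r\in[b,1]$ satisfies
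$$\ln\frac{g(r)}r\ge\lambda(r)-\sum_{i:\,x_i\ge r}\big(\lambda(r)-\psi(r/x_i)\big)_+ .$$
On $(0,b)$ the left side is nonnegative. Integrate, and apply (13) to each of the at most $m$ colours:
$$\delta\ge2\varepsilon(1-\sqrt b)-\frac{m\varepsilon^2}{2-3b}=\frac4m\Big(1-\sqrt b-\frac1{2-3b}\Big)=\frac2m-O(m^{-4/3}).$$
This completes the proof of Theorem 3. ∎

## 7. Countable supports, and what remains open

Like Li's entropy bound, our upper bounds also hold for countably supported marginals.

The greedy algorithm is still defined in that setting. If it runs forever, its atom sizes tend to $0$, and some marginal attains the minimum infinitely often. All remaining entries of that marginal then tend to $0$. By dominated convergence the remaining mass tends to $0$, so $G$ is a coupling. Lemma 4 holds with the same proof.

Keep the first $T$ blocks, and increase $\nu_T$ to $R_T/g_T$. This preserves the total mass and the loads $L_1,\dots,L_T$. The splitting step in the proof of Lemma 5 turns $\sum_j\delta_{q_j}$ into a finitely supported feasible measure, without increasing $\int\hat f\,d\mu$. So the inequalities (3) proved above apply to this finite schedule. After subtracting the same linear function from $f$ and $\hat f$, we may assume $f\ge0$. Letting $T\to\infty$ then gives the stated bounds.

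The exact value of $\Delta_m$ for each fixed $m\ge3$ remains open.
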